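\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}

\begin{document}
\title{A short proof of multiplicity and concentration for $\Phi$-Laplacian problems through a localization inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alves and Silva on the number and the concentration of positive solutions of
\[
-\Delta_\Phi u+V(\e x)\phi(|u|)u=f(u)\quad\mbox{in }\R^N\quad(N\ge2),
\]
where $V$ satisfies Rabinowitz's condition. One inequality on the Nehari manifold, obtained by cutting a function along a grid, yields the Palais--Smale condition, the barycenter estimate and the position of the maximum points. The proof needs no ground state of a limit problem, no Lions lemma and no Brezis--Lieb splitting, and it works under weaker hypotheses.
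\end{abstract}

\section{Introduction}

The subject of this paper is the quasilinear problem
\begin{equation}\tag{$P_\e$}\label{P}
-\Delta_\Phi u+V(\e x)\phi(|u|)u=f(u)\ \mbox{ in }\R^N,\qquad u\in W^{1,\Phi}(\R^N),
\end{equation}
for $N\ge2$ and small $\e>0$. Here $\Delta_\Phi u=\mathrm{div}(\phi(|\nabla u|)\nabla u)$ and $\Phi(t)=\int_0^{|t|}\phi(s)s\,ds$. Model cases are $\Phi(t)=|t|^p/p$, sums of two such powers, and the functions $(1+t^2)^\alpha-1$ and $|t|^p\ln(1+|t|)$ from elasticity and plasticity. The potential $V$ is continuous and satisfies the condition of Rabinowitz \cite{R},
\begin{equation}\tag{$V_0$}\label{V}
V_\infty:=\liminf_{|x|\to\infty}V(x)>V_0:=\inf_{\R^N}V>0,
\end{equation}
with $V_\infty=+\infty$ allowed. Hence the sets
\[
M=\{x: V(x)=V_0\}\quad\mbox{and}\quad M_\delta=\{x:\dist(x,M)\le\delta\}
\]
are compact and nonempty.

For the Laplacian, existence is due to Rabinowitz \cite{R}, concentration to Wang \cite{W}, and the estimate of the number of solutions by the category of $M$ to Cingolani and Lazzo \cite{CL}. Alves and Figueiredo \cite{AF1,AF2} treated the $p$- and the $(p,q)$-Laplacian, and Ambrosio and Repov\v{s} \cite{AR} treated the latter with $f$ merely continuous. The theorem for general $\Phi$ is due to Alves and Silva \cite{AS}, who also proved a local version by penalization \cite{AS2}.

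The proofs known to us follow a common scheme, which in \cite{AS} runs as follows. A ground state of the autonomous problem is built from a Lions lemma in Orlicz spaces and the almost everywhere convergence of gradients. The Palais--Smale condition comes from Brezis--Lieb splittings of the functional and of its derivative, together with a comparison with the problem at infinity; the case $V_\infty=+\infty$ has its own argument. Barycenters and maximum points are then controlled by two further compactness theorems, one for minimizing sequences and one for $\e\to0$.

We replace this scheme by Proposition \ref{key}. Cut a function of the Nehari manifold along a grid that carries little energy, and multiply all the pieces by a common factor, which grows until the first piece reaches the autonomous Nehari manifold. That piece then costs at least the least autonomous energy, and the energy of each other piece controls its size. So a function of nearly least energy is small outside one cube, and $V(\e x)$ is close to $V_0$ somewhere in that cube.

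We have not found this inequality in the literature, but its ingredients have precedents. Cutting where the energy is small is the idea of Lions' dichotomy argument \cite{Lions}. Averaging over translates of a cutoff goes back at least to Lieb \cite{Lieb}, and Benci, Bonanno and Micheletti \cite{BBM} use a partition into cells to exclude vanishing on a Nehari manifold. The remaining tools are known: the reduction of Szulkin and Weth \cite{SW}, the comparison of categories of Benci and Cerami \cite{BC}, strong convergence from strict convexity as in Visintin \cite{Vi}, a barrier in the spirit of V\'azquez \cite{Va}, and De Giorgi's iteration, which \cite{AS} also uses. We prove what we need of each. Apart from textbook facts on Sobolev and Orlicz spaces, we quote only the continuity of bounded solutions (Theorem \ref{holder}) and the Lusternik--Schnirelman theorem (Theorem \ref{LS}). Results of both kinds are quoted in \cite{AS} as well.

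\medskip
\noindent\textbf{Conditions on $\phi$.} We take $\phi:(0,\infty)\to(0,\infty)$ continuous and such that
\begin{itemize}
\item[$(\phi_1)$] $\phi(t)t$ is strictly increasing;
\item[$(\phi_2)$] $l\le\phi(t)t^2/\Phi(t)\le m$ for all $t>0$, where $1<l\le m<N$;
\item[$(\phi_3)$] $\phi(t)/t^{m-2}$ is nonincreasing.
\end{itemize}
Fix $\gamma\in[l,m]$ with $\inf_{t\ge1}\Phi(t)/t^\gamma>0$, and put $\gamma^*=N\gamma/(N-\gamma)$. The choice $\gamma=l$ is always possible.

\medskip
\noindent\textbf{Conditions on $f$.} We take $f$ continuous, write $F(t)=\int_0^tf(s)\,ds$, and assume that
\begin{itemize}
\item[$(f_1)$] $f(t)\le Ct^{q-1}$ for all $t\ge1$, with some $C>0$ and $q<\gamma^*$;
\item[$(f_2)$] $0<\theta F(t)\le f(t)t$ for all $t>0$, with some $\theta>m$;
\item[$(f_3)$] $f(t)/t^{m-1}$ is strictly increasing on $(0,\infty)$.
\end{itemize}

\begin{thm}\label{T}
Assume $(\phi_1)$--$(\phi_3)$, $(f_1)$--$(f_3)$ and \eqref{V}. Given $\delta>0$, there is $\e_\delta>0$ such that, for $0<\e<\e_\delta$, problem \eqref{P} has at least $\cat_{M_\delta}(M)$ positive solutions. Each of these solutions $u_\e$ is continuous and attains its maximum, and for every choice of $u_\e$ and of a global maximum point $x_\e$,
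\[
\lim_{\e\to0}V(\e x_\e)=V_0.
\]
\end{thm}

As usual, $\cat_X(Y)$ is the smallest size of a cover of $Y$ by closed subsets of $X$ that are contractible in $X$.

Theorem \ref{T} contains \cite[Theorem 1.1]{AS}. The hypotheses there include $(\phi_1)$--$(\phi_3)$, $(f_2)$, $(f_3)$ and \eqref{V}, with $\gamma=m$ if $\Phi(t)\ge|t|^m$ for all $t$ and $\gamma=l$ otherwise. In place of $(f_1)$, it is assumed that $|f'(t)|\le C(b(t)t)'$ for large $t$, where $b\ge0$ is increasing and $B(t)=\int_0^tb(s)s\,ds$ satisfies $b(t)t^2\le b_2B(t)$ with $1<b_2<\gamma^*$. For $t\ge1$ this gives $B(t)\le B(1)t^{b_2}$ and then $f(t)\le C+Cb(t)t\le Ct^{b_2-1}$, which is $(f_1)$. The other hypotheses of \cite{AS}, among them $m<l^*$, the monotonicity of $\phi$ and the bound on $\phi'$, are not needed.

\section{Preliminaries about the energy functional}

The letters $c,C$ denote positive constants that depend only on the data in the hypotheses, and never on $\e$. Integrals without a domain are over $\R^N$, and $u_\pm=\max\{\pm u,0\}$.

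By $(f_2)$ and $(f_3)$, $f$ is increasing on $[0,\infty)$ and $f(0)=0$. Only positive solutions are sought, so we set $f=0$ on $(-\infty,0)$. The monotonicity of $f$, $(\phi_2)$ and $(f_2)$ give, for $s\in\R$ and $t\ge1$,
\begin{equation}\label{scale}
f(s)s\le F(2s),\qquad t^l\Phi(s)\le\Phi(ts)\le t^m\Phi(s),\qquad F(ts)\ge t^\theta F(s).
\end{equation}
It follows that $m<\theta\le q<\gamma^*$ and
\begin{equation}\label{growth}
0\le f(s)s\le C(s_+^\theta+s_+^q),\qquad |s|^\gamma\le C\Phi(s)+1.
\end{equation}
Since $\Phi(s)\ge\Phi(1)s^m$ on $[0,1]$, we can fix $a>0$ such that
\begin{equation}\label{a}
f(s)s\le\tfrac12V_0\Phi(s)\ \mbox{ for }s\le2a,\qquad
1+s^\gamma+\Phi(s)+f(s)s\le Cs^q\ \mbox{ for }s\ge a.
\end{equation}

Write $V_\e(x)=V(\e x)$ for $\e>0$. For $\e=0$, the potential $V_\e$ is the constant $V_0$. For $\e\ge0$ put
\[
\rho_\e(u;E)=\int_E\big(\Phi(|\nabla u|)+V_\e\Phi(u)\big),\qquad
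\rho_\e(u)=\rho_\e(u;\R^N),\qquad
I_\e(u)=\rho_\e(u)-\int F(u).
\]
Let $X_\e=\{u\in W^{1,\Phi}(\R^N):\rho_\e(u)<\infty\}$, with norm $\|u\|=\inf\{\lambda>0:\rho_\e(u/\lambda)\le1\}$. By $(\phi_2)$, $\Phi$ and its conjugate satisfy the $\Delta_2$-condition, which has the following standard consequences \cite{Ad,FIN,RR}. The space $X_\e$ is a reflexive Banach space, $C_c^\infty(\R^N)$ is dense in $X_0$, and $\rho_\e\in C^1(X_\e)$. A sequence is bounded, or tends to $0$, exactly when its values under $\rho_\e$ do.

A \emph{lattice set} is a union of cubes $z+[0,1)^N$ with $z\in\mathbb Z^N$.

\begin{lem}\label{sob}
Let $u\in X_0$, let $E$ be a lattice set, and let $m\le p\le\gamma^*$. Then
\begin{equation}\label{emb}
\int_E|u|^p\le C\big(\rho_0(u;E)^{p/m}+\rho_0(u;E)^p\big).
\end{equation}
There is $\kappa>0$, independent of $u$ and $E$, such that
\begin{equation}\label{small}
\rho_0(u;E)\le\kappa\quad\Longrightarrow\quad\int_Ef(u)u\le\tfrac12\rho_0(u;E).
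\end{equation}
Moreover, $X_0$ embeds compactly in $L^q_{loc}(\R^N)$.
\end{lem}

\begin{proof}
Let $K$ be a unit cube with $\rho_0(u;K)>0$, and let $\lambda=\max\{\rho_0(u;K)^{1/m},\rho_0(u;K)\}$. By \eqref{scale}, $\rho_0(u/\lambda;K)\le1$, so $\|u\|_{W^{1,\gamma}(K)}\le C\lambda$ by \eqref{growth}. Rellich's theorem now gives the compactness, and Sobolev's inequality gives \eqref{emb} for $E=K$. Both exponents in \eqref{emb} are at least $1$, so we may sum over the cubes of $E$. Finally, \eqref{small} follows from \eqref{growth} and \eqref{emb}, because $\theta,q>m$.
\end{proof}

Thus $X_\e$ embeds in $L^\theta\cap L^q$, and $I_\e\in C^1(X_\e)$. For $\e>0$, its critical points are the weak solutions of \eqref{P}. Testing with $u_-$ shows that they are nonnegative. Define
\[
\NN_\e=\{u\in X_\e\setminus\{0\}:I_\e'(u)u=0\},\qquad d=\inf_{\NN_0}I_0.
\]

\begin{lem}\label{fiber}
Let $\e\ge0$ and $u\in X_\e$ with $u_+\ne0$.
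\begin{itemize}
\item[$(i)$] There is $t_\e(u)>0$ such that $I_\e'(tu)u$ is positive for $0<t<t_\e(u)$ and negative for $t>t_\e(u)$.
\item[$(ii)$] $I_\e(tu)\ge(1-m/\theta)\rho_\e(tu)$ for $0\le t\le t_\e(u)$.
\item[$(iii)$] The functional $J_\e(u)=\max_{t\ge0}I_\e(tu)=I_\e(t_\e(u)u)$ is $C^1$ on the open set $\{u_+\ne0\}$, and $J_\e'(u)=t_\e(u)I_\e'(t_\e(u)u)$.
\end{itemize}
\end{lem}

\begin{proof}
By $(\phi_3)$ and $(f_3)$, $t^{1-m}I_\e'(tu)u$ is strictly decreasing in $t$. It is positive for small $t$ by $(\phi_2)$ and \eqref{small}. It changes sign because $I_\e(tu)\to-\infty$ by \eqref{scale}. This proves $(i)$. For $v=tu$ as in $(ii)$, conditions $(\phi_2)$ and $(f_2)$ give
\[
I_\e(v)\ge I_\e(v)-\tfrac1\theta I_\e'(v)v\ge(1-m/\theta)\rho_\e(v).
\]
For fixed $t$, the strict inequalities in $(i)$ persist near $u$, so $t_\e$ is continuous. With $t=t_\e(u)$ and $s=t_\e(u+z)$,
\[
I_\e(tu+tz)-I_\e(tu)\le J_\e(u+z)-J_\e(u)\le I_\e(su+sz)-I_\e(su).
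\]
By the mean value theorem, both bounds are $tI_\e'(tu)z+o(\|z\|)$, which proves $(iii)$.
\end{proof}

If $u_+=0$, then $u\notin\NN_\e$. In this case we put $t_\e(u)=\infty$, and $(ii)$ holds for all $t\ge0$. Note that $d=\inf J_0\ge0$.

\begin{lem}\label{nehari}
If $\e\ge0$ and $u\in\NN_\e$, then $\kappa<\rho_0(u)\le\int f(u)u$. If also $I_\e(u)\le d+1$, then
\[
\rho_\e(u)\le C\qquad\mbox{and}\qquad|\{u>2a\}|\ge c.
\]
\end{lem}

\begin{proof}
We have $\rho_0(u)\le\rho_\e'(u)u=\int f(u)u$, so $\rho_0(u)>\kappa$ by \eqref{small}. The upper bound is Lemma \ref{fiber}$(ii)$. By \eqref{a}, H\"older's inequality and \eqref{emb} with $p=\gamma^*$,
\[
\tfrac12\kappa\le\tfrac12\rho_0(u)\le C\int_{\{u>2a\}}u^q\le C|\{u>2a\}|^{1-q/\gamma^*}.\qedhere
\]
\end{proof}

\section{Boundedness, continuity and positivity of solutions}

One local estimate gives both the boundedness of solutions and the position of their maxima. In this section $\e>0$.

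\begin{lem}\label{DG}
There is $\kappa_1>0$, independent of $\e$, with the following property. If $u$ is a critical point of $I_\e$, $x_0\in\R^N$, $k\ge a$ and $\int_{B_2(x_0)}(u-k)_+^q\le\kappa_1$, then $u\le2k$ a.e.\ in $B_1(x_0)$.
\end{lem}

\begin{proof}
For $n\ge0$ put
\[
k_n=(2-2^{-n})k,\quad B^n=B_{1+2^{-n}}(x_0),\quad Y_n=\int_{B^n}(u-k_n)_+^q,\quad E_n=B^n\cap\{u>k_{n+1}\}.
\]
On $E_n$ we have $a\le u\le2^{n+2}(u-k_n)$. Take a Lipschitz function $0\le\xi\le1$, equal to $1$ on $B^{n+1}$ and to $0$ outside $B^n$, with $|\nabla\xi|\le2^{n+1}$. Let $w=(u-k_{n+1})_+$ and $s=2mw|\nabla\xi|$. Testing the equation with $\xi^mw$ and dropping the nonnegative potential term, we get
\[
\int\xi^m\Phi'(|\nabla w|)|\nabla w|\le\frac12\int\xi^{m-1}\Phi'(|\nabla w|)s+\int_{E_n}f(u)u.
\]
Where $s\le\xi|\nabla w|$, the middle term is absorbed by the left side. Elsewhere, $(\phi_3)$ gives $\xi^{m-1}\Phi'(|\nabla w|)\le\Phi'(\xi|\nabla w|)\le\Phi'(s)$. Since $\Phi'(s)s\le C2^{nm}\Phi(u)\mathbf 1_{E_n}$ a.e., \eqref{a} yields
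\[
\int\xi^m\Phi(|\nabla w|)\le C2^{nm}\int_{E_n}u^q.
\]
By \eqref{growth} and \eqref{a} again,
\[
|E_n|+\int|\nabla(\xi^mw)|^\gamma\le C2^{nm}\int_{E_n}u^q\le C2^{n(m+q)}Y_n.
\]
The inequalities of H\"older and Sobolev now give
\[
Y_{n+1}\le|E_n|^{1-q/\gamma^*}\|\xi^mw\|_{L^{\gamma^*}}^q\le\Lambda^{n+1}Y_n^{1+\alpha},\qquad\alpha=q/N,
\]
where $\Lambda>1$ depends only on the data. If $Y_0\le\kappa_1:=\Lambda^{-1/\alpha-1/\alpha^2}$, then by induction $Y_n\le\Lambda^{-n/\alpha}Y_0\to0$.
\end{proof}

We quote the H\"older estimate of Lieberman \cite[Section 1]{Lb}; see also \cite{HHL}.

\begin{thm}\label{holder}
Let $g\in C^1(0,\infty)$ be positive, with $tg'(t)/g(t)$ between two positive constants, and let $G(t)=\int_0^tg$. Let $\mathcal A:\R^N\to\R^N$ be continuous, with $\mathcal A(p)\cdot p\ge g(|p|)|p|$ and $|\mathcal A(p)|\le Cg(|p|)$. If $B$ is a ball, $u\in W^{1,G}(B)\cap L^\infty(B)$ and $\mathrm{div}\,\mathcal A(\nabla u)\in L^\infty(B)$, then $u$ is locally H\"older continuous in $B$.
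\end{thm}

\begin{corol}\label{pos}
Every nonzero critical point $u$ of $I_\e$ is bounded, continuous and positive.
\end{corol}

\begin{proof}
Since $\int(u-k)_+^q\to0$ as $k\to\infty$, Lemma \ref{DG} shows that $u$ is bounded. Hence $\Delta_\Phi u\in L^\infty_{loc}$. Theorem \ref{holder} applies with $g(t)=\Phi(t)/t$, for which $l-1\le tg'/g\le m-1$ and $g\le\Phi'\le mg$. So $u$ is continuous.

For positivity, it suffices to show that $u(x_0)>0$ implies $u>0$ in $B_1(x_0)$. Choose $\eta>0$ and $r\in(0,1)$ with $u\ge\eta$ on $\overline B_r(x_0)$, and let $\lambda=(N-1)/r+\sup_{B_1(x_0)}V_\e$. On the annulus $\Omega=\{r<|x-x_0|<1\}$ define
\[
z(x)=\int_{|x-x_0|}^1p(s)\,ds,\qquad p(s)=(\Phi')^{-1}\big(\Phi'(\eta)e^{-\lambda s}\big).
\]
Write $s=|x-x_0|$. Since $p$ decreases, $0<z\le p(s)\le\eta$ in $\Omega$. Also $\phi(|\nabla z|)\nabla z=-\Phi'(\eta)e^{-\lambda s}\nabla s$, so
\[
\Delta_\Phi z=\Big(\lambda-\frac{N-1}{s}\Big)\Phi'(p(s))\ge V_\e\Phi'(z),\qquad\mbox{while}\qquad\Delta_\Phi u\le V_\e\Phi'(u).
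\]
On $\partial\Omega$ we have $z\le u$, so $\psi=(z-u-\tau)_+$ has compact support in $\Omega$ for every $\tau>0$. Test both inequalities with $\psi$ and subtract. The gradient term is nonnegative by convexity, which leaves $\int_\Omega V_\e(\Phi'(z)-\Phi'(u))\psi\le0$. By $(\phi_1)$, $\psi=0$. Therefore $u\ge z>0$ in $\Omega$.
\end{proof}

\section{A localization inequality on the Nehari manifold}

The following estimate is the main step of the proof.

\begin{prop}\label{key}
There are constants $C$ and $L_0$ with the following property. Let $\e>0$, $0\le\sigma\le1$ and $u\in\NN_\e$ with $I_\e(u)\le d+\sigma$. Then, for every integer $L\ge L_0$, there is a cube $Q$ of side $L$, which is a lattice set, such that
\begin{equation}\label{loc}
\rho_0(u;Q^c)+\int(V_\e-V_0)\Phi(u)\le C\Big(\sigma+\frac1L\Big).
\end{equation}
\end{prop}

\begin{proof}
Fix $T\ge2$ with $(T/2)^\theta-T^m\ge1/\kappa$. By \eqref{scale} and Lemma \ref{nehari},
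\begin{equation}\label{neg}
I_0(Tu)\le T^m\rho_0(u)-(T/2)^\theta\int f(u)u\le-1.
\end{equation}
By Lemmas \ref{sob} and \ref{nehari}, $\rho_0(u)+\int F(Tu)\le C$.

\medskip
\noindent\textbf{Step 1: Cutting along a grid.} For $k=1,\dots,L$, let
\[
G_k=\{x: x_i\in k+L\mathbb Z\mbox{ for some }i\},\qquad H_k=\{x:\dist(x,G_k)<1/2\}.
\]
A point lies in at most $N$ of the sets $H_k$. So we can fix $k$ with
\begin{equation}\label{grid}
\rho_0(u;H_k)+\int_{H_k}F(Tu)\le C/L.
\end{equation}
Let $v=\zeta u$, where $\zeta=\min\{1,2\dist(\cdot,G_k)\}$. Then $v=u$ outside $H_k$, $|v|\le|u|$ and $|\nabla v|\le|\nabla u|+2|u|$. Hence $\rho_0(v)\le C$ and, for $0\le t\le T$,
\begin{equation}\label{cut}
I_0(tv)\le I_0(tu)+\rho_0(Tv;H_k)+\int_{H_k}F(Tu)\le I_0(tu)+C/L.
\end{equation}
By \eqref{neg}, we can choose $L_0$ so that $I_0(Tv)<0$ whenever $L\ge L_0$.

\medskip
\noindent\textbf{Step 2: The first piece to reach $\NN_0$.} The grid $G_k$ divides $\R^N$ into half-open cubes $Q_1,Q_2,\dots$ of side $L$. Each $\zeta\mathbf 1_{Q_j}$ is Lipschitz, so $v_j=v\mathbf 1_{Q_j}$ belongs to $X_0$, and $I_0(tv)=\sum_jI_0(tv_j)$. Put $\tau_j=t_0(v_j)\in(0,\infty]$. By Lemma \ref{fiber}$(ii)$,
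\begin{equation}\label{pieces}
I_0(tv_j)\ge(1-m/\theta)\rho_0(tv_j)\ge0\qquad\mbox{for }0\le t\le\tau_j.
\end{equation}
Since $I_0(Tv)<0$, some $\tau_j$ is less than $T$. Each such index has $\rho_0(Tv_j)\ge\rho_0(\tau_jv_j)>\kappa$, so there are only finitely many of them. Thus $\tau=\min_j\tau_j<T$ is attained, say at $j=1$, and we set $Q=Q_1$. If $\tau\le1$, then $\kappa<\rho_0(\tau v_1)\le\tau\rho_0(v)\le C\tau$. So in every case $\tau\ge c$, and therefore $\Phi(\tau s)\ge c\,\Phi(s)$ for all $s$.

Now $\tau v_1\in\NN_0$, so $I_0(\tau v_1)\ge d$. Applying \eqref{pieces} to the other pieces, we obtain
\begin{equation}\label{first}
I_0(\tau v)\ge d+c\,\rho_0(v;Q^c).
\end{equation}

\medskip
\noindent\textbf{Step 3: Conclusion.} The function $u$ maximizes $I_\e$ on its ray. By \eqref{cut} and \eqref{first},
\begin{align*}
d+\sigma\ge I_\e(\tau u)&=I_0(\tau u)+\int(V_\e-V_0)\Phi(\tau u)\\
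&\ge d-\frac CL+c\,\rho_0(v;Q^c)+c\int(V_\e-V_0)\Phi(u).
\end{align*}
Since $\rho_0(u;Q^c)\le\rho_0(v;Q^c)+\rho_0(u;H_k)$, estimate \eqref{loc} follows from \eqref{grid}.
\end{proof}

\section{Low energy levels of \eqref{P}}

We will look for critical points of $J_\e$ on
\[
S_\e=\Big\{u\in X_\e:\int u_+^q=1\Big\}.
\]
This is a closed $C^1$ hypersurface of $X_\e$, and it meets each ray in $\{u_+\ne0\}$ exactly once.

\subsection{Test functions and localization}

\begin{lem}\label{test}
There are functions $w_\e\in C_c^\infty(B_{1/\sqrt\e}(0))$ and numbers $h(\e)>0$, with $h(\e)\to0$ as $\e\to0$, such that $\Psi_\e(y)=w_\e(\cdot-y/\e)$ defines a continuous map from $M$ into
\[
A_\e=\{u\in S_\e:J_\e(u)<d+h(\e)\}.
\]
\end{lem}

\begin{proof}
The functional $J_0$ is continuous and constant on rays, and $C_c^\infty$ is dense in $X_0$. So we can choose $w_\e\in C_c^\infty(B_{1/\sqrt\e}(0))\cap S_0$ with $J_0(w_\e)\to d$. Then $\Psi_\e:M\to S_\e$ is continuous.

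Define $\tau_\e\ge1$ by $\tau_\e^{\theta-m}V_0=\max_{M_{\sqrt\e}}V$, so that $\tau_\e\to1$. If $v$ is a positive multiple of $\Psi_\e(y)$, then $V_\e\le\tau_\e^{\theta-m}V_0$ on its support, and \eqref{scale} gives
\[
I_\e(\tau_\e v)\le\tau_\e^{\theta-m}\tau_\e^m\rho_0(v)-\tau_\e^\theta\int F(v)=\tau_\e^\theta I_0(v)\le\tau_\e^\theta J_0(w_\e).
\]
Take $h(\e)=\tau_\e^\theta J_0(w_\e)-d+\e$.
\end{proof}

From now on $\e$ is so small that $h(\e)\le1$. For $u\in A_\e$ write $\hat u=t_\e(u)u\in\NN_\e$. Since $t_\e(u)=\|\hat u_+\|_{L^q}$, Lemma \ref{nehari} gives
\begin{equation}\label{bounds}
c\le t_\e(u)\le C\quad\mbox{and}\quad\|u\|\le C\qquad\mbox{for }u\in A_\e.
\end{equation}

\begin{corol}\label{near}
There are numbers $\omega(\e)\to0$ such that, for small $\e$ and every $u\in A_\e$, some lattice cube $Q$ and some $y\in M$ satisfy
\[
\rho_0(\hat u;Q^c)+\int_{Q^c}|\hat u|^q\le\omega(\e)\qquad\mbox{and}\qquad\e Q\subset B_{\omega(\e)}(y).
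\]
\end{corol}

\begin{proof}
Apply Proposition \ref{key} to $\hat u$ with $\sigma=h(\e)$ and $L=\lceil\e^{-1/2}\rceil$. The right side of \eqref{loc} tends to $0$ uniformly in $u$, and with \eqref{emb} this gives the first estimate. It also shows that $|\{\hat u>2a\}\setminus Q|\to0$. By Lemma \ref{nehari}, $|\{\hat u>2a\}\cap Q|\ge c$ for small $\e$. The second term of \eqref{loc} then provides $x\in Q$ with
\[
V(\e x)\le V_0+C(h(\e)+\sqrt\e).
\]
By \eqref{V} and continuity, $\sup\{\dist(z,M):V(z)\le V_0+s\}\to0$ as $s\to0^+$. Since the diameter of $\e Q$ is at most $C\sqrt\e$, the inclusion follows.
\end{proof}

\subsection{The Palais--Smale condition}

Let $dJ_\e(u)$ be the restriction of $J_\e'(u)$ to the tangent space of $S_\e$ at $u\in A_\e$. For $z\in X_\e$, the vector $z-(\int u_+^{q-1}z)u$ is tangent and has norm at most $C\|z\|$. Since $J_\e'(u)u=0$, Lemma \ref{fiber}$(iii)$ and \eqref{bounds} give
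\begin{equation}\label{free}
\|I_\e'(\hat u)\|\le C\|dJ_\e(u)\|\qquad\mbox{for }u\in A_\e.
\end{equation}

\begin{prop}\label{PS}
For small $\e$, every sequence $(u_n)\subset A_\e$ with $\|dJ_\e(u_n)\|\to0$ has a subsequence that converges in $S_\e$.
\end{prop}

\begin{proof}
Fix $\e$ with $\omega(\e)\le\min\{\kappa,1\}$, and put $v_n=\hat u_n$. This sequence is bounded, and $I_\e'(v_n)\to0$ by \eqref{free}. Along a subsequence, $t_\e(u_n)$ has a positive limit, $v_n\rightharpoonup v$ in $X_\e$, $v_n\to v$ in $L^q_{loc}$, and $\rho_\e(v_n)-\rho_\e(v)\to D\ge0$. It suffices to show that a further subsequence converges strongly to $v$.

\medskip
\noindent\textbf{Step 1: $D=0$.} Let $E=\R^N\setminus[-R,R)^N$, where $R$ is an integer so large that $\e E$ does not meet $M_1$. By Corollary \ref{near}, $\rho_0(v_n;E)\le\kappa$ for all $n$. By convexity,
\[
\rho_\e(v_n)-\rho_\e(v)\le\rho_\e'(v_n)(v_n-v)=\int f(v_n)(v_n-v)+o(1)=\int_Ef(v_n)(v_n-v)+o(1).
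\]
Weak lower semicontinuity of $\rho_\e(\cdot\,;E^c)$ gives $\limsup_n\rho_\e(v_n;E)\le D+\rho_\e(v;E)$. Estimate $\int_Ef(v_n)v_n$ by \eqref{small}, and $\int_Ef(v_n)v$ by \eqref{growth} and H\"older's inequality. This gives
\[
D\le\tfrac12\big(D+\rho_\e(v;E)\big)+C\big(\|v\|_{L^\theta(E)}+\|v\|_{L^q(E)}\big).
\]
Letting $R\to\infty$, we find $D=0$.

\medskip
\noindent\textbf{Step 2: Strong convergence.} Put $z_n=(\nabla v_n,v_n)$ and $z=(\nabla v,v)$. For each $x$, the function $W(\xi,s)=\Phi(|\xi|)+V_\e(x)\Phi(s)$ is even and strictly convex. By Step 1 and weak lower semicontinuity, the nonnegative functions
\[
\tfrac12W(z_n)+\tfrac12W(z)-W\big(\tfrac12(z_n+z)\big)
\]
tend to $0$ in $L^1$, hence a.e.\ along a subsequence. For fixed $x$, this expression is a continuous function of $z_n$ that is positive for $z_n\ne z$ and nondecreasing along rays starting at $z$. So $z_n\to z$ a.e. Fatou's lemma, applied to $\frac12W(z_n)+\frac12W(z)-W(\frac12(z_n-z))\ge0$, now gives $\rho_\e(\frac12(v_n-v))\to0$.
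\end{proof}

\section{Proof of Theorem \ref{T}}

\subsection{Part I: The number of solutions}

We use the Lusternik--Schnirelman theorem in the form due to Szulkin \cite{Sz}.

\begin{thm}\label{LS}
Let $\Gamma$ be a complete Finsler manifold of class $C^1$ that contains a compact set of category $k$ in $\Gamma$. Then every $C^1$ function on $\Gamma$ that is bounded below and satisfies the Palais--Smale condition has at least $k$ critical points.
\end{thm}

Take for $\Gamma$ the graph of $-\log(d+h(\e)-J_\e)$ over $A_\e$. It is a closed $C^1$ submanifold of $X_\e\times\R$, hence complete, and it is diffeomorphic to $A_\e$. The height function on $\Gamma$ is bounded below because $J_\e\ge0$. Its critical points correspond to those of $J_\e|_{A_\e}$, and it satisfies the Palais--Smale condition by Proposition \ref{PS}. So, for small $\e$, $J_\e|_{A_\e}$ has at least $\cat_{A_\e}(\Psi_\e(M))$ critical points $u$. By \eqref{free} and Corollary \ref{pos}, the functions $\hat u$ are positive continuous solutions of \eqref{P}. They are distinct, because they lie on distinct rays.

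It remains to compare the categories. Fix a bounded continuous map $\chi:\R^N\to\R^N$ that is the identity on $M_1$, and define the continuous map
\[
\beta(u)=\int\chi(\e x)\,u_+^q\,dx,\qquad u\in A_\e.
\]
Recall that $u_+^q\,dx$ is a probability measure. For small $\e$, with $Q$ and $y$ as in Corollary \ref{near}, the bounds \eqref{bounds} give
\[
|\beta(u)-y|\le\omega(\e)+C\int_{Q^c}|\hat u|^q\le C\omega(\e).
\]
By the choice of the support of $w_\e$, we also have $|\beta(\Psi_\e(y))-y|\le\sqrt\e$ for all $y\in M$. Choose $\e_\delta$ so that all of the above holds, together with $C\omega(\e)\le\delta$ and $\sqrt\e\le\delta$, whenever $\e<\e_\delta$. Then $\beta$ maps $A_\e$ into $M_\delta$, and straight segments give a homotopy in $M_\delta$ between $\beta\circ\Psi_\e$ and the inclusion of $M$.

Suppose that $Z_1,\dots,Z_k$ are closed and contractible in $A_\e$ and cover $\Psi_\e(M)$. The closed sets $\Psi_\e^{-1}(Z_i)$ cover $M$. On each of them $\beta\circ\Psi_\e$, and hence the inclusion, is homotopic in $M_\delta$ to a constant. Therefore
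\[
\cat_{A_\e}(\Psi_\e(M))\ge\cat_{M_\delta}(M).
\]

\subsection{Part II: The position of the maximum points}

Let $u_\e=\hat u$ be one of the solutions of Part I, and take $Q$ and $y$ from Corollary \ref{near}. Decreasing $\e_\delta$, we may assume $\omega(\e)\le\kappa_1$. Lemma \ref{DG} with $k=a$ then gives $u_\e(x)\le2a$ whenever $\dist(x,Q)\ge2$. On the other hand, $u_\e$ exceeds $2a$ somewhere, by Lemma \ref{nehari}. So $u_\e$ attains its maximum, and every global maximum point $x_\e$ satisfies $\dist(x_\e,Q)<2$. Consequently
\[
\dist(\e x_\e,M)\le|\e x_\e-y|\le\omega(\e)+2\e\to0.
\]
As $M$ is compact and $V$ is continuous, $V(\e x_\e)\to V_0$. \qed

\end{document}
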